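\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ex}{ex}
\def\Prob{\mathrm{Prob}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}

\title[Sharp asymptotics for inference functions]{Sharp asymptotics for the number of inference functions of a graphical model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inference function of a graphical model sends each observation to its most likely explanation. Elizalde and Woods proved that, for fixed $d$, the largest number of inference functions of a model with $d$ parameters and complexity $M$ has order $M^{d(d-1)}$. We give an explicit upper bound for all $d$ and $M$, and we show that it is attained up to a factor $1-o(1)$ when $d\to\infty$ and $M\ge C\log d$. This range is optimal apart from the value of $C$. For fixed $d$ we find the leading constant, and for all $d$ and $M$ we show that the bound is tight up to a factor $c^d$, with $c$ an absolute constant.
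\end{abstract}

\maketitle

\section{Introduction}

A common task in statistics is to recover data that cannot be seen from data that can. In a graphical model, such as a hidden Markov model or a Markov random field, one usually reports the most likely hidden data, called the \emph{explanation} of the observation. Once the parameters are chosen, the map from observations to explanations is an \emph{inference function}. Gene finders and sequence aligners are familiar examples. Since the parameters are seldom known exactly, one would like to know how many inference functions a model can have.

Pachter and Sturmfels \cite{PS} gave an exponential bound. The Few Inference Functions Theorem of Elizalde and Woods \cite{EW} replaces it by $O(M^{d(d-1)})$, where $M$ is the complexity of the model and the number $d$ of parameters is fixed. They also showed that the exponent cannot be lowered. However, the constant in their upper bound is $2^{d^2-d+1}/(d-1)!$, while the one in their lower bound tends rapidly to zero with $d$. The difference matters even for small models. For $d=M=9$, their proof allows about $6\cdot10^{87}$ inference functions, and the theorem below allows about $1.5\cdot 10^{57}$.

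Let $F(d,M)$ be the largest number of inference functions of a graphical model with $d\ge2$ parameters and complexity at most $M\ge1$ (see Section~\ref{sec:prelim} for definitions). Put
\[
G(d,M)=\frac{2}{(d-1)!}\left(\frac12\sum_{k=0}^d\binom dk^2\binom{M-k+d}{d}\right)^{d-1}.
\]

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item[(a)] For all $d$ and $M$, we have $c^d\,G(d,M)\le F(d,M)\le G(d,M)$.
\item[(b)] As $d\to\infty$, we have $F(d,M)/G(d,M)\to1$, uniformly over all $M\ge C\log d$.
\item[(c)] If $2M-\log d\to-\infty$, then $F(d,M)/G(d,M)\to0$.
\item[(d)] For fixed $d$ and $M\to\infty$, we have $F(d,M)\sim\kappa_dM^{d(d-1)}$, where $\kappa_d>0$ is given by \eqref{eq:kappa}. As $d\to\infty$,
\[
\kappa_d\sim\frac{2}{(d-1)!}\left(\frac1{2\,d!}\binom{2d}{d}\right)^{d-1}.
\]
\end{enumerate}
\end{theorem}

In particular, the best constant in the Few Inference Functions Theorem is $d^{-(1+o(1))d^2}$, and the number of parameters need not be fixed.

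We will see that $F(d,M)$ counts the chambers of an arrangement of hyperplanes with small integer normals. In fixed dimension, the order of magnitude of such counts is also found in \cite[Theorem 5.6]{BBL}, which draws on \cite{BHPT}. In growing dimension, the closest problem is that of counting Boolean threshold functions. After work of Zuev \cite{Zu} and of Kahn, Koml\'os and Szemer\'edi \cite{KKS}, their asymptotic number was recently established by Xie \cite{Xie}.

For part (b) we follow Xie's reduction to the arithmetic of a random integer matrix. The results he then applies, notably those of Nguyen and Wood \cite{NW}, require independent entries and density at least $d^{-1+\delta}$. Logarithmic density has been reached for independent entries and one fixed prime \cite{JLY}. Our matrices have dependent entries, which may be arbitrarily large, or so sparse that a column has only $O(\log d)$ nonzero ones. The main new step is to control all primes at once in this setting.

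Section~\ref{sec:prelim} collects definitions and known facts. In Section~\ref{sec:upper} we identify an extremal model and prove the upper bound. Part (b) is proved in Section~\ref{sec:lower} and part (d) in Section~\ref{sec:fixed}. Section~\ref{sec:small} treats models of small complexity, giving (c) and the rest of (a). The last section discusses ties and what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n=d-1$ and logarithms are natural. The letter $c$ denotes a positive absolute constant that may change from line to line.

\subsection{Graphical models and inference functions}

We use the conventions of \cite{EW}. A graphical model has observed and hidden variables with finite state spaces, indexed by the vertices of a graph. The weight $f_{\mathbf h,\tau}$ of hidden data $\mathbf h$ and an observation $\tau$ is a product of local factors. There is one factor for each vertex in the directed case, and one for each maximal clique in the undirected case. The model has \emph{$d$ parameters} if each nonzero factor is a monomial $\theta^a=\theta_1^{a_1}\cdots\theta_d^{a_d}$. Factors are not required to sum to one, and common normalizing constants are ignored. The \emph{complexity} is the largest degree of a weight.

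For $v\in\R^d$, set $\theta_i=e^{v_i}$ and let $\Phi_v(\tau)$ be the $\mathbf h$ of largest weight, with ties broken by a fixed order on the hidden data. As in \cite{EW}, we count the functions $\Phi_v$ for those $v$ at which two different monomials never tie for a maximum. The other $v$ are discussed in Section~\ref{sec:final}.

\subsection{Lattice points}

Let
\[
K=\Big\{a\in\R^d:\ \sum_i\max(a_i,0)\le1,\ \sum_i\max(-a_i,0)\le1\Big\},\qquad S=MK\cap\Z^d .
\]
Thus $S$ consists of the differences of two exponent vectors of degree at most $M$. Appending the coordinate $-\sum a_i$ identifies $S$ with the ball of radius $M$ in the root lattice $A_d$. Its size is known \cite{CS,ABHPS}:
\begin{equation}\label{eq:S}
|S|=\sum_{k=0}^d\binom dk^2\binom{M-k+d}{d}.
\end{equation}
Hence $G(d,M)=2(|S|/2)^n/n!$. Let $\bar S$ be the set of primitive vectors of $S$, taken up to sign, and let $N=|\bar S|$. Then $2n\le\binom{d+1}2\le N\le|S|/2$.

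For a $d\times n$ integer matrix $A$ of rank $n$, consider the lattice
\[
\Gamma(A)=\{y\in\R^n:Ay\in\Z^d\}\supseteq\Z^n,
\]
and let $\ex(A)$ be the exponent of the finite group $\Gamma(A)/\Z^n$. If a power $q>1$ of a prime $p$ divides $\ex(A)$, then $Ax\equiv0\pmod q$ for some $x\not\equiv0\pmod p$.

\subsection{Hyperplane arrangements}

Let $\mathcal A_{d,M}$ be the arrangement of the hyperplanes $a^\perp$, for $a\in\bar S$. By a \emph{flat} we mean a subspace spanned by elements of $\bar S$. Order $\bar S$ linearly. Let $b_j$ be the number of linearly independent sequences $(a_1,\dots,a_j)$ in $\bar S$ such that each $a_i$ is the least element of $\bar S\cap\spn(a_1,\dots,a_i)$. These sequences are decreasing, and their underlying sets are the $j$-sets with no broken circuit.

We use the following standard facts, due to Whitney, Rota and Zaslavsky (see \cite{Sta}). The number $b_j$ does not depend on the order. It is at least the number of $j$-dimensional flats. The number of chambers is $\sum b_j$, and $\sum(-1)^jb_j=0$. Therefore the number of chambers equals
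\begin{equation}\label{eq:chambers}
2\,(b_n+b_{n-2}+b_{n-4}+\cdots).
\end{equation}

\section{An upper bound for all $d$ and $M$}\label{sec:upper}

\begin{prop}\label{prop:upper}
The number of chambers of $\mathcal A_{d,M}$ equals $F(d,M)$, and it is at most $2N^n/n!\le G(d,M)$.
\end{prop}

\begin{proof}
Which of two weights $\theta^a,\theta^b$ is larger depends on the sign of $\langle a-b,v\rangle$, and $a-b\in S$. So $\Phi_v$ is constant on each chamber. Every function that we count comes from an open set of $v$, and hence from a chamber.

Conversely, take a star with a hidden binary center and $M$ observed leaves, each with states $(i,j)\in\{0,\dots,d\}^2$. A leaf in state $(i,j)$ contributes $\theta_i$ if the center is $0$ and $\theta_j$ if the center is $1$, where $\theta_0=1$. Every pair of monomials of degree at most $M$ is compared by some observation. Different chambers therefore give different inference functions.

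For the inequality, we use $b_j\le\binom Nj$ in \eqref{eq:chambers}, which is Schl\"afli's bound. For $2\le j\le n$,
\[
\binom N{j-2}\Big/\binom Nj\le\omega:=\frac{n(n-1)}{(N-n+1)(N-n+2)} .
\]
Since $N\ge2n$, the denominator of $\omega$ exceeds its numerator by at least $2N$. Thus $1/(1-\omega)\le 1+n(n-1)/2N$, and
\[
F(d,M)\le\frac{2}{1-\omega}\binom Nn\le\frac2{1-\omega}\,e^{-n(n-1)/2N}\,\frac{N^n}{n!}\le\frac{2N^n}{n!}.\qedhere
\]
\end{proof}

\section{A matching lower bound}\label{sec:lower}

By \eqref{eq:chambers} and Proposition~\ref{prop:upper}, the next result implies Theorem~\ref{th:main}(b).

\begin{theorem}\label{th:flats}
If $d\to\infty$ and $M\ge C\log d$, then there are at least $(1-o(1))\,G(d,M)/2$ flats of dimension $n$.
\end{theorem}

We deduce it from three lemmas in Section~\ref{sub:proof}. The tools for these lemmas are developed in Section~\ref{sub:tools}, and their proofs are in Section~\ref{sub:lemmas}.

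In this section $X$ is a uniformly random element of $S$, and $A$ is a $d\times n$ matrix whose columns are independent copies of $X$. The absolute constant $\eps\le1/10$ is chosen in the proof of Lemma~\ref{lem:sparse}. We take $C$ large in terms of all other absolute constants, and then $d$ large. All estimates are uniform in $M\ge C\log d$.

\subsection{Proof of Theorem~\ref{th:flats}}\label{sub:proof}

Call a nonzero vector \emph{sparse} if it has at most $\eps d$ nonzero entries.

\begin{lemma}\label{lem:sparse}
The probability that $A$ has rank $n$ and has a sparse kernel vector modulo some prime is $O(d^{-2})$.
\end{lemma}

The second lemma is the heart of the proof.

\begin{lemma}\label{lem:tight}
For every $\delta>0$ there is a $k$ such that, with probability at least $1-\delta-o(1)$, the matrix $A$ has rank $n$ and $\ex(A)\le k$.
\end{lemma}

The third excludes relations with small coefficients.

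\begin{lemma}\label{lem:short}
Fix $k\ge1$. With probability $1-o(1)$, there is no $x\in\Z^n$ of either of the following kinds.
\begin{enumerate}
\item[(i)] $x\in\{0,\pm1\}^n$ has at least two nonzero entries, and $Ax\in S$.
\item[(ii)] $x$ has more than $\eps d$ nonzero entries, at most $\eps d/4$ of them exceed $k$ in absolute value, and $Ax\in kMK$.
\end{enumerate}
\end{lemma}

A \emph{basis} is a linearly independent $n$-subset of $\bar S$. Each basis arises from $2^nn!$ matrices, and the properties in the lemmas depend only on the basis. A property of probability $\delta$ is thus shared by at most $\delta T$ bases, where $T=|S|^n/(2^nn!)=G(d,M)/2$. A column that is not primitive gives a sparse kernel vector modulo some prime. So, by Lemmas~\ref{lem:sparse} and~\ref{lem:tight}, there are $(1-o(1))T$ bases.

Call a basis \emph{crowded} if its span contains a further element of $\bar S$. Bases that are not crowded have distinct spans, so it suffices to show that $o(T)$ bases are crowded. We use the weighting argument of Xie \cite{Xie}.

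If the span of a basis $B$ contains $t\ge1$ further elements $w$, give each pair $(B,w)$ the weight $1/t$. The total weight is the number of crowded bases. The set $D=B\cup\{w\}$ satisfies a primitive integer relation $\sum_{a\in D}x_aa=0$, unique up to sign. Its support $R$ has at least three elements. The pairs with union $D$ are $(D\setminus\{a\},a)$ for $a\in R$, and they have equal weights. Moreover, $x_a$ divides $\ex(D\setminus\{a\})$, because $(x_b/x_a)_{b\ne a}$ lies in $\Gamma(D\setminus\{a\})$ and has order $|x_a|$ modulo $\Z^n$.

Fix $\delta$, take $k$ from Lemma~\ref{lem:tight}, and sort the sets $D$ into four classes.
\begin{enumerate}
\item $|R|\le\eps d+1$ and all nonzero coefficients are $\pm1$. Every basis in $D$ has a vector of kind (i), so this class has weight $o(T)$.
\item $|R|\le\eps d+1$ and some nonzero $x_a$ has a prime factor $p$. Then $D\setminus\{a\}$ has a sparse kernel vector modulo $p$. Since $D$ gives at most $d$ pairs, this class has weight at most $d\cdot O(d^{-2})T$.
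\item $|R|>\eps d+1$ and more than $\eps d/4$ coefficients exceed $k$ in absolute value. At least a fraction $\eps/4$ of the pairs from $D$ have $\ex(B)>k$. This class has weight at most $(4/\eps)(\delta+o(1))T$.
\item In the remaining case, every basis $B$ in $D$ has $\ex(B)>k$ or has a vector of kind (ii). This class has weight at most $(\delta+o(1))T$.
\end{enumerate}
Since $\delta$ is arbitrary, Theorem~\ref{th:flats} follows. \qed

\subsection{Anticoncentration}\label{sub:tools}

We first compare $X$ with a vector of independent entries.

\begin{lemma}\label{lem:compare}
There is a $\lambda\in(0,1)$ such that, with
\[
\gamma(j)=\frac{1-\lambda}{1+\lambda}\lambda^{|j|},\qquad m=\lambda d,\qquad \sigma=\Big\lfloor\frac1{1-\lambda}\Big\rfloor,
\]
we have $1/|S|\le d^4\prod_i\gamma(a_i)$ for all $a\in S$. Moreover, $M\le4m\sigma$ and $m\ge(C/4)\log d$.
\end{lemma}

\begin{proof}
Put $\alpha=(d+1)\lambda/(1+\lambda)$ and $\beta=d\lambda^2/(1-\lambda^2)$. The terms $\binom dk\lambda^k$ are largest for $k\in[\alpha-1,\alpha]$, and the terms $\binom{j+d}d\lambda^{2j}$ are largest for $j\in[\beta-1,\beta]$. For the least $\lambda$ with $\lfloor\alpha\rfloor+\lfloor\beta\rfloor\ge M$, we can choose such $k$ and $j$ with $k+j=M$.

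Then $\binom dk\lambda^k\ge(1+\lambda)^d/(d+1)$. The numbers $\binom{j+d}d\lambda^{2j}(1-\lambda^2)^{d+1}$, for $j\ge0$, form a distribution of mean $(d+1)\lambda^2/(1-\lambda^2)$. By Markov's inequality, the largest is at least $(1-\lambda^2)/(4d+4)$. A single term of \eqref{eq:S} now gives
\[
|S|\lambda^{2M}\ge\frac1{4(d+1)^3}\Big(\frac{1+\lambda}{1-\lambda}\Big)^d .
\]
The first claim follows because $\|a\|_1\le2M$. Next, $M\le\alpha+\beta\le4m\sigma$. Either $\sigma=1$ or $\lambda\ge1/2$, so $m\ge\min(M,d)/4$.
\end{proof}

We will use that $\lambda^{\sigma-1}\ge1/e$, that $\lambda^\sigma\le e^{-1/2}$, and that $\gamma$ gives mass $\lambda^j/(1+\lambda)$ to $[j,\infty)$ for $j\ge0$.

Let $I\subset[d]$ with $|I|\le0.9d$. Write $\bar I$ for its complement, and $X_I$, $A_I$ for the restrictions to the rows in $I$. Split $\bar I$ into pairs, leaving at most one element over. A pair is \emph{active} if its two entries in $X$ are nonnegative and have sum at least $2\sigma-1$. Let $U$ be the number of active pairs. For independent entries of law $\gamma$, each pair is active with probability at least $c\lambda$. Lemma~\ref{lem:compare} therefore gives
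\[
\E e^{-U}\le d^4e^{-cm}\le e^{-2c_1m}
\]
for an absolute $c_1>0$. We say that $X$ is \emph{depleted by $I$} if $\E[e^{-U}\mid X_I]>e^{-c_1m}$. By symmetry, this does not depend on the pairing. It has probability at most $e^{-c_1m}$, and it never happens for $I=\emptyset$.

\begin{lemma}\label{lem:fourier}
There is an absolute $c_2\in(0,1]$ such that the following holds with $\mu=c_2\lambda$. If $X$ is not depleted by $I$, then for $\xi\in\R^{\bar I}$ and $b\in\{1,\sigma\}$,
\[
\big|\E[e^{2\pi\sqrt{-1}\langle\xi,X_{\bar I}\rangle}\mid X_I]\big|\le e^{-\mu\Delta(b\xi)},
\]
where
\[
\Delta(\xi)=\frac1{|\bar I|}\sum_{i\in\bar I}\Big(\sin^2\pi\xi_i+\sum_{i'\in\bar I\setminus\{i\}}\sin^2\pi(\xi_{i'}-\xi_i)\Big).
\]
\end{lemma}

\begin{proof}
All expectations are conditional on $X_I$. Let $\phi$ be the modulus to be bounded. The Fourier transform at $\eta$ of the uniform law on $\ell\ge2$ consecutive integers has modulus at most $1-c\min(1,\ell\,\mathrm{dist}(\eta,\Z))^2$. For $\ell>\sigma$ this is at most $1-c\sin^2\pi b\eta$.

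Choose the pairing so that the average $y$ of $\sin^2\pi b(\xi_{i'}-\xi_i)$ over its pairs is at least the average over all pairs in $\bar I$. Condition on the set of active pairs, on their sums, and on all other entries. The sums are then split independently and uniformly, each in more than $\sigma$ ways. Thus $\phi\le\E\prod(1-c\sin^2\pi b(\xi_{i'}-\xi_i))$, with the product over active pairs. Given $U$, these form a uniformly random set of $U$ of the pairs. The inequalities of Maclaurin and Jensen give
\[
\phi\le\E(1-cy)^U\le(\E e^{-U})^{cy}\le e^{-cc_1my}.
\]

Next, $\E U\ge c_1m$, and every active pair has an entry at least $\sigma$. By symmetry, $\Prob(X_i\ge\sigma\mid X_I)\ge c_1\lambda$ for each $i\in\bar I$. Given all other entries, $X_i$ is uniform on an interval containing $0$. Hence $\phi\le1-cc_1\lambda\sin^2\pi b\xi_i$. Choose the best $i$ and take the geometric mean of the two bounds.
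\end{proof}

For $x\in(\Z/q)^n$ and $J\subseteq[n]$, define
\[
f_J(t)=\sum_{j\in J}\sin^2\frac{\pi tx_j}q,\qquad \rho_J(x)=\frac1q\sum_{t\in\Z/q}e^{-\mu f_J(t)} .
\]
If no column in $J$ is depleted by $I$, then
\begin{equation}\label{eq:rows}
\Prob(A_{\bar I}x\equiv0\bmod q\mid A_I)\le\rho_J(x)^{d-|I|}.
\end{equation}
Indeed, by Fourier inversion the left side is at most the mean of $\exp(-\mu\sum_{j\in J}\Delta(x_j\xi/q))$ over $\xi\in(\Z/q)^{\bar I}$. By convexity, we may move the average over $i$ in $\Delta$ outside the exponential. For each $i$, the variables $\xi_i$ and $\xi_{i'}-\xi_i$ are independent and uniform, which gives \eqref{eq:rows}.

Similarly, let $x\in\Z^n$ have $s\ge1$ nonzero entries. For every axis-parallel cube $\Omega$ of side $\sigma$,
\begin{equation}\label{eq:cube}
\Prob(Ax\in\Omega)\le\Big(C_1\int_0^1e^{-\mu\sum_j\sin^2\pi tx_j}\,dt\Big)^d\le\Big(\frac{C_2}{\sqrt{\mu s}}\Big)^d,
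\end{equation}
with $C_1,C_2$ absolute. To see this, apply Esseen's inequality, which bounds the probability by $C_1^d$ times the mean modulus of the Fourier transform on $[-1/2\sigma,1/2\sigma]^d$. Then use Lemma~\ref{lem:fourier} with $b=\sigma$, and convexity as above. The last step is H\"older's inequality.

\subsection{Proofs of the lemmas}\label{sub:lemmas}

Put $Q=d^{30}$ and $h=\lceil6\log d\rceil$. A prime $p$ is \emph{small} if $p\le Q$, \emph{medium} if $Q<p\le M^{1/4}$, and \emph{large} otherwise. Call $A$ \emph{regular} if it has the following properties.
\begin{enumerate}
\item[(R1)] Each $I$ with $|I|\le0.9d$ depletes at most $\eps|I|/2$ columns.
\item[(R2)] For each set of $\lceil\eps d\rceil$ rows, at least $0.9n$ columns have at least $h$ nonzero entries in those rows.
\item[(R3)] $A$ has rank $n$ modulo every medium prime.
\end{enumerate}

\begin{lemma}\label{lem:regular}
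The matrix $A$ is regular with probability $1-O(d^{-2})$.
\end{lemma}

\begin{proof}
Property (R1) fails with probability at most $\sum_{i\ge1}d^i(de^{-c_1m})^{\eps i/2}=O(d^{-2})$. By Lemma~\ref{lem:compare}, a column has fewer than $h$ nonzero entries in given $\lceil\eps d\rceil$ rows with probability at most $d^4e^he^{-c\eps m}\le1/d$. So (R2) fails with probability at most $4^dd^{-n/10}$.

The total variation distance between $X$ and $X+e_i$ is $\Prob(X_i=0)$. Given the negative entries of $X$, the other $j\le d$ entries are uniform subject to being nonnegative with sum at most $M$. Each of them vanishes with probability $j/(M+j)\le d/M$. Adding to $A$ an independent uniform matrix with entries in $\{0,\dots,p-1\}$ therefore changes its law by at most $d^3p/M$. A uniform $d\times n$ matrix over $\F_p$ has rank less than $n$ with probability at most $1/(p(p-1))$. If there are medium primes, then $M>Q^4$, and (R3) fails with probability at most $1/Q+d^3M^{-1/2}\le2/Q$.
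\end{proof}

A \emph{null pair} $(p,x)$ consists of a prime $p$ and a nonzero $x\in\F_p^n$ with $Ax=0$, where either $p$ is small, or $p$ is large and $A$ has rational rank $n$.

A nonzero minor of order at most $d$ with entries bounded by $M$ has size at most $(dM)^d$, so it has at most $5d$ large prime factors. Restricting the primes in this way is an idea from \cite{NP,NW}. We combine it with the row exposure of \cite[Lemma 2]{KKS}.

\begin{lemma}\label{lem:expose}
Fix a set $I_0$ of rows, an integer $s\ge1$ with $u:=s+|I_0|\le0.9d$, and $\rho\le1$. Let $Z$ be a $\{0,\pm1\}$-matrix with $n$ columns that is determined by $A_{I_0}$. The probability that $A$ is regular and has a null pair $(p,x)$ with
\begin{equation}\label{eq:cond}
Zx=0,\qquad\rank_{\F_p}Z\ge n-s,\qquad\rho_J(x)\le\rho\ \text{ whenever }|J|\ge n-\eps u/2
\end{equation}
is at most $2Q\binom ds\rho^{d-u}$.
\end{lemma}

\begin{proof}
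Suppose that such a pair exists. Modulo $p$, the rows of $Z$ and $A$ span a space of dimension at most $n-1$. This space is spanned by $Z$ and at most $s-1$ rows of $A$. If $p$ is large, then after adding at most one more row of $A$, the rational rank of this collection exceeds its rank modulo $p$. Enlarge the chosen rows of $A$ to a set $I_1$ of size $s$, and let $I=I_0\cup I_1$. Both properties persist.

Now fix $I_1$ and reveal $A_I$. Either $p$ is small, or it divides a chosen nonzero minor of largest order of the matrix formed by $Z$ and $A_I$. This leaves at most $2Q$ candidates. For each one choose, if possible, a nonzero $x'$ that satisfies \eqref{eq:cond} and $A_Ix'=0$. For the true $p$, such an $x'$ exists, and $Ax'=0$ by the spanning property. We may assume that $I$ depletes at most $\eps u/2$ columns, a condition that depends only on $A_I$. By \eqref{eq:rows}, each $x'$ then satisfies $Ax'=0$ with conditional probability at most $\rho^{d-u}$.
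\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
In view of (R3), the lemma follows from the first of the two statements below. We show that both hold with probability $1-O(d^{-2})$.
\begin{enumerate}
\item[(S1)] No null pair $(p,x)$ has $x$ sparse.
\item[(S2)] For no small or large $p$ is there a sparse $\xi\in\F_p^d$ with $\xi A=0$.
\end{enumerate}
If a random variable $g$ satisfies $0\le g\le3s$ and $\E g\ge s/4$, then by convexity
\[
\E e^{-\mu g}\le1-\tfrac1{12}(1-e^{-3\mu s})\le\eta_s:=e^{-\min(1,\mu s)/24}.
\]

For (S1), fix the support of $x$, of size $s\le\eps d$. Let the rows of $Z$ be the unit vectors outside this support. If $J$ omits at most $s/2$ columns, then taking $g=f_J(t)$ with $t$ uniform gives $\rho_J(x)\le\eta_s$. Lemma~\ref{lem:expose}, with $I_0=\emptyset$, bounds the probability for this support and regular $A$ by $2Q\binom ds\eta_s^{d-s}$.

For (S2), take a counterexample whose support has least size $s$. The corresponding $s$ rows have rank $s-1$ modulo $p$. If they are rationally dependent, we may take $p=2$. So, within these rows, there are $s$ columns that have rank $s-1$ modulo $p$ and, if $p$ is large, have nonzero determinant. Fix the rows and columns, and reveal these columns. This leaves at most $2Q$ candidates for $(p,\xi)$, up to scaling. For $I=\emptyset$ and uniform $t\in\F_p$, the variable $g=\Delta(t\xi/p)$ is at most $3s$ and has mean at least $s(d-s)/d$. By Lemma~\ref{lem:fourier}, each other column is orthogonal to $\xi$ with probability at most $\eta_s$.

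The total failure probability is at most
\[
O(d^{-2})+\sum_{1\le s\le\eps d}4Q\binom ds^2e^{-\min(d,\,c_2ms)/48}.
\]
Choose $\eps$ so small that $\binom ds^2\le e^{d/100}$ for $s\le\eps d$. The terms with $c_2ms\ge d$ are then exponentially small. The others sum to $O(d^{-2})$ when $C$ is large.
\end{proof}

Let $\rho^*(x)$ be the maximum of $\rho_J(x)$ over $|J|\ge n-\eps d/2$. The next proof uses the level sets of Hal\'asz \cite{Hal} and the comparison with sparser random rows from \cite{KKS}.

\begin{lemma}\label{lem:unstructured}
With probability $1-o(1)$, every null pair has $\rho^*(x)\le1.1/\min(p,Q)$.
\end{lemma}

\begin{proof}
We may assume that $A$ is regular and satisfies (S1). Suppose that a null pair has $\rho:=\rho^*(x)=\rho_J(x)>1.1/\min(p,Q)$, where $|J|\ge n-\eps d/2$. Put $L=1000$ and $T_u=\{t\in\F_p:f_J(t)\le u\}$. Since $\sqrt{f_J}$ is subadditive, the $L$-fold sumset of $T_u$ lies in $T_{L^2u}$. The mean of $f_J$ is at least $\eps d/4$. So for $L^2u<\eps d/4$ we have $T_{L^2u}\ne\F_p$, and the Cauchy--Davenport theorem gives $|T_u|\le1+|T_{L^2u}|/L$. Hence
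\[
\rho=\int_0^\infty\mu e^{-\mu u}\frac{|T_u|}p\,du\le\frac1p+\frac1L\,\E_te^{-\mu f_J(t)/L^2}+e^{-\mu\eps d/4L^2}.
\]
The last term is at most $0.01/Q$, so $\E_te^{-\mu f_J(t)/L^2}\ge76\rho$.

Let $z$ be a random vector supported on $J$ whose entries there are independent, symmetric, in $\{0,\pm1\}$, and nonzero with probability $\nu=\mu/4L^2$. Then, modulo $p$,
\[
\Prob(\langle z,x\rangle=0)=\E_t\prod_{j\in J}\Big(1-2\nu\sin^2\frac{\pi tx_j}p\Big)\ge\E_te^{-4\nu f_J(t)}\ge76\rho .
\]
Let $r=\lceil n/2\rceil$. On a subspace of $\F_p^J$ of dimension less than $r$, some $r$ coordinates determine the others. As observed by Odlyzko \cite{Odl}, it follows that $z$ lies in this subspace with probability at most $(1-\nu)^{|J|-r}\le1/Q\le\rho$. Thus a matrix $Z$ made of $r$ independent copies of $z$ has $Zx=0$ and rank $r$ modulo $p$ with probability at least $(75\rho)^r$.

Fix $J$ and a power of two $\rho_0\in[1/Q,1]$. Let $\mathcal E$ be the event that $A$ is as above, with this $J$ and with $\rho_0/2<\rho\le\rho_0$. Take $Z$ independent of $A$, and apply Lemma~\ref{lem:expose} to each value of $Z$, with $s=n-r$ and $I_0=\emptyset$. We get
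\[
\Prob(\mathcal E)\,(75\rho_0/2)^r\le2Q\,2^d\rho_0^{\,r}.
\]
Summing over $J$ and $\rho_0$ gives $O(Q\log Q)\,4^d(2/75)^{n/2}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
We work within the event, of probability $1-o(1)$, that $A$ is regular and satisfies (S1), (S2) and the conclusion of Lemma~\ref{lem:unstructured}. Medium primes are excluded by (R3).

\smallskip\noindent\emph{Small primes.}
Write $f=f_{[n]}$ and $\rho=\rho_{[n]}$. We claim that, for $2\le q\le Q$,
\begin{equation}\label{eq:moment}
\sum_{x\in(\Z/q)^n:\ \rho(x)\le1.1/q}\Prob(Ax=0)\le\frac2q .
\end{equation}
By \eqref{eq:rows}, each term is at most $\rho(x)^d$. If $f(t)\ge n/4$ for all $t\ne0$, then $\rho(x)\le1/q+e^{-\mu n/4}\le(1+d^{-2})/q$. These $x$ contribute at most $1.5/q$. For uniform $x$ and fixed $t\neq0$, the summands of $f(t)$ are independent with mean $1/2$. By Hoeffding's inequality, there are at most $q^{d}e^{-n/8}$ other $x$. They contribute at most $1.1^de^{-n/8}\le0.5/Q$, which proves the claim.

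A kernel vector modulo a small prime $p$ has $p-1$ nonzero multiples, all counted in \eqref{eq:moment}. So one exists with probability at most $2/(p(p-1))$. Taking one $p$ between $Q/2$ and $Q$ shows that $A$ has rank $n$ with probability $1-o(1)$, and we assume this from now on.

Fix an integer $P\ge\max(2,4/\delta)$. The probability that some prime in $(P,Q]$ divides $\ex(A)$ is at most $2/P$. For a prime $p\le P$, let $q$ be its least power that is at least $P^2$. If $q$ divides $\ex(A)$, there is a kernel vector $x$ modulo $q$ that is nonzero modulo $p$. By (S1), more than $\eps d$ of its entries are units. Hence
\[
\rho(x)\le1/q+\exp(-c_2\eps m\sin^2(\pi/q))\le1.1/q
\]
for large $d$. By \eqref{eq:moment}, this has probability at most $2/P^2$. So, outside an event of probability at most $4/P\le\delta$, small primes contribute a factor of at most $k=P^{2P}$ to $\ex(A)$.

\smallskip\noindent\emph{Large primes.}
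It remains to show that a null pair $(p,x)$ with $p$ large exists with probability $o(1)$. Let $\xi$ be a primitive integer vector with $\xi A=0$. By (S2), there is a set $I_0$ of $\lceil\eps d\rceil$ indices $i$ with $p\nmid\xi_i$. For $i\in I_0$, row $i$ is a combination of the other rows, both rationally and modulo $p$. So the matrix $A^{(i)}$ obtained by deleting it has nonzero determinant, and has the same kernel modulo $p$ as $A$.

Say that $x$ is \emph{dissociated} on a set of columns if the subset sums of its entries there are distinct. There are two cases.

First, suppose that for some $i\in I_0$ the vector $x$ is dissociated on $h$ columns in the support of row $i$. Fix $i$ and reveal $A^{(i)}$. The entries of row $i$ are now independent, and each is uniform on an interval containing $0$. Call a column \emph{free} if its interval has $\ell\ge2$ points. Every column in the support of row $i$ is free. At most $5d$ large primes divide $\det A^{(i)}$. For each one choose, if possible, a kernel vector $x'$ of $A^{(i)}$ that is dissociated on $h$ free columns. For the true $p$, such an $x'$ exists and row $i$ is orthogonal to it.

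To bound the probability of this, fix the entries of the row outside those $h$ columns. Cut each of the $h$ intervals into $\lceil\ell/2\rceil\le2\ell/3$ pieces of at most two consecutive integers. Each product of pieces contains at most one solution. The first case therefore has probability at most $d\cdot5d\cdot(2/3)^h=o(1)$.

Second, suppose that there is no such $i$. By a fixed greedy rule applied to $A_{I_0}$, select $g=\lceil n/4h\rceil$ disjoint blocks of $2h$ columns, each inside the support of one row in $I_0$. This is possible by (R2). Indeed, as long as at most $n/2$ columns are used, the others have at least $0.4nh\ge2h|I_0|$ nonzero entries in these rows.

In each block, a maximal set on which $x$ is dissociated has fewer than $h$ elements. Every other column of the block occurs in a $\{0,\pm1\}$-relation on $x$ that involves only that column and the maximal set. Taking $h$ such relations from each block gives a matrix $Z$ with $Zx=0$ and with $r=gh\ge n/4$ rows, independent modulo $p$. Relative to the blocks, $Z$ has one of at most $9^{hr}$ patterns.

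For a fixed $I_0$ and a fixed pattern, $Z$ is determined by $A_{I_0}$ (put $Z=0$ if the greedy rule fails). Apply Lemma~\ref{lem:expose} with $s=n-r$ and $\rho=1.1/Q$. Here $|I_0|\le r/2$, so $u\le n-r/2\le0.9d$. The second case has probability at most
\[
2^d\cdot9^{hr}\cdot2Q\,2^d\,(1.1/Q)^{r/2}.
\]
This is $o(1)$, since $9^h\le d^{14}$ and $Q^{1/2}=d^{15}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Let $x$ have $s$ nonzero entries. For kind (i), $Ax$ has the law of $X+Y$, where $Y$ is an independent sum of $s-1$ copies of $X$. Applying Lemma~\ref{lem:compare} to both $a$ and $a+Y$, we get
\[
\Prob(X+Y\in S\mid Y)\le d^4\prod_i\psi(Y_i),\qquad\psi(y)=\sum_j\sqrt{\gamma(j)\gamma(j+y)}\le1 .
\]
If $|y|\ge\sigma$, the total variation distance between $\gamma$ and its shift by $y$ is at least $(1-\lambda^\sigma)/(1+\lambda)\ge c$, so $\psi(y)\le1-c$. By L\'evy's inequality, a sum of $s-1$ independent variables of law $\gamma$ has absolute value at least $\sigma$ with at least half the probability that some summand does. This is at least $c\min(1,\lambda s)$. Applying Lemma~\ref{lem:compare} to the summands of $Y$ now gives
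\[
\Prob(Ax\in S)\le d^{4s}e^{-c\min(d,\,ms)}.
\]
There are at most $(2d)^s$ vectors $x$. For a small absolute $c_3$, the range $2\le s\le c_3d/\log d$ thus contributes $o(1)$.

By comparing volumes, an $\ell_1$-ball of radius $Rd\sigma$, with $R\ge1$, is covered by $(11R)^d$ cubes of side $\sigma$. The set $S$ lies in such a ball with $R=8$, because $2M\le8m\sigma$. If $s>c_3d/\log d$, then $\mu s\ge c_2c_3C/4$. By \eqref{eq:cube}, the remaining vectors of kind (i) contribute at most $3^d\big(88C_2/\sqrt{c_2c_3C/4}\big)^d=o(1)$.

For kind (ii), let $E$ be the set of positions where $|x_j|>k$, and let $x'$ be $x$ with these entries set to zero. There are at most $(2k+2)^d$ choices of $(E,x')$, and $x'$ has at least $\eps d/2$ nonzero entries. Reveal the columns in $E$. They span a space $V$ of dimension at most $d/4$, and they are independent of $Ax'$.

The vector $Ax'$ must be within $\ell_1$-distance $2kM\le8kd\sigma$ of a point of $V$ of norm at most $2kMd\le8kmd\sigma$. Such points have a $d\sigma$-net of size at most $(17km)^{d/4}$. So $Ax'$ lies in one of $(17km)^{d/4}(99k)^d$ cubes of side $\sigma$. By \eqref{eq:cube}, each has probability at most $\big(C_2/\sqrt{c_2\eps m/2}\big)^d$. The total is $\big(O_k(m^{-1/4})\big)^d=o(1)$.
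\end{proof}

\section{Models with a fixed number of parameters}\label{sec:fixed}

Let $\Gamma\supseteq\Z^n$ be a lattice, and let $B$ be a real $d\times n$ matrix of rank $n$ with columns in $K$. Let $\nu_i(\Gamma,B)$ be the number of primitive vectors $y$ of $\Gamma$ with $y\in\spn(e_1,\dots,e_i)$ and $By\in K$. Define
\begin{equation}\label{eq:kappa}
\kappa_d=\frac2{\zeta(2)\cdots\zeta(d)}\sum_\Gamma\frac1{[\Gamma:\Z^n]^d}\int_{K^n}\frac{dB}{\nu_1(\Gamma,B)\cdots\nu_n(\Gamma,B)},
\end{equation}
where the sum is over those $\Gamma$ in which each of $e_1,\dots,e_n$ is primitive. For example, $\kappa_2=18/\pi^2$.

\begin{proof}[Proof of Theorem~\ref{th:main}(d)]
By \eqref{eq:chambers}, $F(d,M)=2b_n+o(M^{dn})$. Following Irmatov \cite{Irm}, we average over the order on $\bar S$. An independent sequence is counted by $b_n$ with probability $\prod_i|\bar S\cap\spn(a_1,\dots,a_i)|^{-1}$. Restoring the signs, we obtain
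\[
b_n=\sum_A\prod_{i=1}^n\frac1{\nu_i(\Gamma(A),A/M)},
\]
summed over the matrices of rank $n$ whose columns are primitive vectors of $S$.

Fix $\Gamma=W\Z^n$. Then $\Gamma(A)=\Gamma$ if and only if the columns of $AW$ extend to a basis of $\Z^d$. By \cite{EW2}, the proportion of integer $d\times n$ matrices with this property in the dilates of any fixed cube tends to $1/(\zeta(2)\cdots\zeta(d))$. Hence, for every Riemann integrable function $g$ on $K^n$,
\[
M^{-dn}\sum_{A\in S^n:\ \Gamma(A)=\Gamma}g(A/M)\longrightarrow\frac{[\Gamma:\Z^n]^{-d}}{\zeta(2)\cdots\zeta(d)}\int_{K^n}g .
\]
This applies to $g=\prod_i\nu_i^{-1}$. Indeed, $g\le1$, and $g$ is locally constant outside the null set where $\rank B<n$ or $By\in\partial K$ for some $y\in\Gamma$.

The classical count of lattices by index gives $\sum_{\Gamma\supseteq\Z^n}[\Gamma:\Z^n]^{-d}=\zeta(2)\cdots\zeta(d)$, with the sum over all $\Gamma$. Taking $g=1$, we see that finitely many $\Gamma$ account for all but an arbitrarily small proportion of the matrices. We may therefore sum the limits over $\Gamma$, which gives $2b_n\sim\kappa_dM^{dn}$ with $0<\kappa_d<\infty$.

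Finally, \eqref{eq:S} gives $|S|\sim\binom{2d}dM^d/d!$. The formula for $\kappa_d$ as $d\to\infty$ follows from the uniformity in part (b).
\end{proof}

\section{Models of small complexity}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Let $A$ have $n$ independent uniform columns from $S$. Since $b_n$ is at most the number of bases, the proof of Proposition~\ref{prop:upper} gives
\[
F(d,M)/G(d,M)\le\Prob(\rank A=n)+\omega,
\]
where $\omega=O(d^{-2})$. Enlarge the support of each column at random to a uniformly random set of $2M$ rows. The number of rows missed by all these sets has mean $d(1-2M/d)^n\to\infty$. Its variance is at most its mean, because the events are pairwise negatively correlated. So with probability $1-o(1)$ there are two zero rows, and then $\rank A<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
The upper bound is Proposition~\ref{prop:upper}. By parts (b) and (d), it remains to show that $F(d,M)\ge c^d(|S|/d)^n$ when $d$ is large and $M<C\log d$.

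For $M\le2$ we use a recursion familiar from threshold functions. A line $\{v'\}\times\R$, with $v'\in\R^{d-1}$ generic, crosses the hyperplanes $(a,1)^\perp$, for $(a,1)\in S$, at distinct points. There are at least $cd^{2M-1}$ of them. Taking one $v'$ in each chamber of $\mathcal A_{d-1,M}$ gives $F(d,M)\ge cd^{2M-1}F(d-1,M)$. This suffices, since $|S|\le(d+1)^{2M}$.

Now let $M\ge3$ and $r=d-\lceil d/(M\log d)\rceil$. Let $\mathcal B$ be the set of vectors with $M-1$ entries $1$, with $M$ entries $-1$, and with zeros elsewhere. For $j\le r$, put $Y_j=e_j+B_j\in S$, where the $B_j$ are independent and uniform in $\mathcal B$. We claim that, with probability $1-o(1)$, for every $x\in\F_3^r$ with $s\ge2$ nonzero entries, $\sum x_jY_j$ has more than $2M$ nonzero entries modulo $3$.

Suppose first that $s\le\log^5d$. List the $2Ms$ positions involved, starting with those of the $e_j$. For the claim to fail at $x$, at least $M(s-1)$ of them must repeat an earlier one. This has probability at most $2^{2Ms}(4Ms/d)^{M(s-1)}\le(64Ms/d)^{3(s-1)}$. There are at most $(2d)^{2(s-1)}$ vectors $x$, so these $s$ contribute $o(1)$.

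Suppose next that $s>\log^5d$. Let $O\subset\F_3^d$ be the orbit of $x$ under permutations of all $d$ coordinates. The law of $\sum x_jB_j$ is invariant under these permutations, and at most $(2d+1)^{2M}$ vectors have at most $2M$ nonzero entries. By averaging over $O$, the claim fails at $x$ with probability at most $(2d+1)^{2M}/|O|$. At most a fraction $(r/d)^s\le e^{-(\log d)^3/C}$ of $O$ is supported in $[r]$, and there are at most $(d+1)^2$ orbits. These $s$ also contribute $o(1)$, which proves the claim.

The expected number of $Y_j$ with only $2M-2$ nonzero entries is at most $M$. So at least $|\mathcal B|^r/3$ sequences satisfy the claim and have at most $2M$ such terms. Take one of them. It is independent modulo $3$, so it spans a flat $H$ of dimension $r$, and every integer point of $H$ is congruent modulo $3$ to a combination of the $Y_i$.

By the claim, any vector $e_j+B\in H$, with $j\le r$ and $B\in\mathcal B$, is congruent to some $\pm Y_i$. The indices $i,j$ and the sign determine $B$. Also, $j$ lies in the support of $Y_i$ unless $Y_i$ has only $2M-2$ nonzero entries. Hence there are at most $8Mr$ such pairs $(j,B)$. By the inequality of arithmetic and geometric means, at most $(8M)^r$ sequences span $H$. Counting flats, we get
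\[
F(d,M)\ge\tfrac13\big(|\mathcal B|/8M\big)^r .
\]
Here $|\mathcal B|/M\sim d^{2M-1}/M!^2$ and $|S|\le\binom{d+M}M^2\sim d^{2M}/M!^2$, so $|\mathcal B|/8M\ge|S|/9d$. Since $|S|^{d-r}=e^{O(d)}$, the bound follows.
\end{proof}

\section{Final remarks}\label{sec:final}

At the precision of Theorem~\ref{th:main}, ties matter. If all $v\in\R^d$ are allowed, the star in Section~\ref{sec:upper} is still extremal, and its inference functions correspond to all the faces of $\mathcal A_{d,M}$. For a flat $H$ of dimension $j\le n$, the faces spanning $H^\perp$ are the chambers of the arrangement induced on $H^\perp$. There are at most $2N^{n-j}/(n-j)!$ of them, and at least twice as many as there are $n$-dimensional flats containing $H$. There are at most $N^j/j!$ flats of dimension $j$, and each $n$-dimensional flat contains at least $2^n$ flats. So the count with ties is always at most $2^{d-1}G(d,M)+1$, and it is asymptotic to $2^{d-1}G(d,M)$ in the range of part (b).

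We have not located the exact transition between parts (b) and (c). For $M$ between $\frac12\log d$ and $C\log d$, our lower bound is only that of part (a). We conjecture that zero rows are the only obstruction, so that $F(d,M)\sim G(d,M)$ whenever $d\to\infty$ and $2M-\log d\to\infty$.

Finally, Theorem~\ref{th:main} concerns the worst case. A particular family, such as the homogeneous binary hidden Markov model, may have far fewer inference functions, and it would be interesting to have asymptotic formulas for such families as well.

\end{document}
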